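\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\Fn}{\mathfrak n}
\newcommand{\Fp}{\mathfrak p}
\newcommand{\Fq}{\mathfrak q}
\newcommand{\Fu}{\mathfrak u}
\newcommand{\Fk}{\mathfrak k}
\newcommand{\RU}{\mathrm U}
\newcommand{\RO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\wf}{\mathrm{WF}}
\newcommand{\ari}{\mathrm{ari}}
\newcommand{\pat}{\operatorname{pat}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\bb}{\mathbf b}
\newcommand{\bM}{\mathbf M}
\newcommand{\bK}{\mathbf K}
\newcommand{\one}{\mathbf 1}
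\newcommand{\eps}{\epsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Arithmetic Wavefront Sets and Wavefront Cycles]{Arithmetic Wavefront Sets and Wavefront Cycles of Real Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible representation of a real classical group with a generic $L$-parameter. Jiang, Liu and Zhang attached to $\pi$ an arithmetic wavefront set, built from consecutive descents of its enhanced $L$-parameter, and found its maximal members. We determine the whole set. It is cut out by explicit inequalities, and it consists of all orbits of good parity in the wavefront set of $\pi$. We then show that descents also compute the wavefront cycle. The number of descent chains producing an orbit of good parity is its coefficient in the cycle if the orbit is maximal, is infinite if the orbit lies in the boundary, and is zero otherwise. Finally, we extend first descents, the uniqueness of the resulting orbit and the counting formula beyond generic parameters, to all weakly fair modules $A_\Fq(\lambda)$ of $\RU(p,q)$, $\RO(p,q)$ and $\Sp_{2n}(\BR)$.
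\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be one of the groups $\RU(p,q)$, $\SO(p,q)$, $\Sp_{2n}(\BR)$, $\Mp_{2n}(\BR)$, and let $\pi$ be an irreducible Casselman--Wallach representation of $G$, genuine in the metaplectic case. By the work of D. Barbasch and D. Vogan (\cite{BV80}), the character of $\pi$ has an asymptotic expansion at the identity. Its leading term is the Fourier transform of a sum $\sum_\CO c_\CO(\pi)\mu_\CO$ of Liouville measures on real nilpotent orbits, called the {\it wavefront cycle} of $\pi$. We write $\wf(\pi)$ for the set of orbits in the closure of its support. W. Schmid and K. Vilonen (\cite{SV00}) identified the wavefront cycle with the associated cycle through the Kostant--Sekiguchi correspondence.

Assume that the enhanced $L$-parameter $(\varphi,\chi)$ of $\pi$ is generic. D. Jiang, D. Liu and L. Zhang (\cite{JLZ}) used the root numbers of the local Gan--Gross--Prasad conjecture (\cite{GGP12}) to define descents of $(\varphi,\chi)$. Each descent contributes one row to a signed Young diagram. The orbits obtained from chains of descents with decreasing row lengths form the {\it arithmetic wavefront set} $\wf_\ari(\pi)$. These orbits have {\it good parity}: the row lengths are odd for orthogonal groups, even for symplectic and metaplectic groups, and arbitrary for unitary groups.

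The main results of \cite{JLZ} over $\BR$ (Theorems 1.3, 1.4 and 9.2 there) describe the maximal members of $\wf_\ari(\pi)$. They are the regular orbits if the component group $\CS_\varphi$ is trivial. Otherwise there is a single one, $\CO(\pi)$, obtained by iterating first descents. D. Jiang, D. Liu, Z. Luo, J.-J. Ma and L. Zhang (\cite[Theorem 1.5]{JLLMZ}) proved that, for the closure order,
\begin{equation}\label{eq:max}
\wf_\ari(\pi)^{\max}=\wf(\pi)^{\max}.
\end{equation}
These results leave three questions open. Which non-maximal orbits belong to $\wf_\ari(\pi)$? Do the descents determine the numbers $c_\CO(\pi)$? What happens for non-generic parameters?

In Section \ref{sec:words} we encode $(\varphi,\chi)$ by a word $w=w_1\cdots w_N$ in the letters $\pm1$. For any such word put $h_w(i)=w_1+\cdots+w_i$, and for $j\ge0$ and $\eps=\pm1$ define
\begin{equation}\label{eq:kappa}
\kappa_j^\eps(w)=\max_{0\le i_1\le\cdots\le i_j\le N}\ \sum_{k=1}^j\eps_k\,h_w(i_k),\qquad \eps_k=(-1)^{j-k}\eps .
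\end{equation}
For a signed Young diagram $Y$, let $n_j^\eps(Y)$ be the number of signs $\eps$ in its first $j$ columns.

\begin{thm}[Structure of $\wf_\ari(\pi)$]\label{thm:A}
Assume that $\pi$ has a generic $L$-parameter, with word $w$. For a nilpotent orbit $\CO$ of good parity with diagram $Y$, the following are equivalent.
\begin{enumerate}
\item $\CO\in\wf_\ari(\pi)$.
\item $n_j^\eps(Y)\ge\kappa_j^\eps(w)$ for all $j$ and $\eps$.
\item $\CO$ lies in the closure of $\CO(\pi)$, or of a regular orbit if $\CS_\varphi$ is trivial.
\end{enumerate}
Hence, by \eqref{eq:max}, $\wf_\ari(\pi)$ is the set of all orbits of good parity in $\wf(\pi)$. For unitary groups, $\wf_\ari(\pi)=\wf(\pi)$.
\end{thm}

The implication (1)$\Rightarrow$(3) is \cite[Theorem 9.2]{JLZ}, and we obtain a short new proof of it. The converse and the formula (2) are the new assertions.

Let $N(\pi,\CO)$ be the number of chains of descents of $(\varphi,\chi)$ that produce the rows of $\CO$ in a fixed order of decreasing length (Definition \ref{def:N}).

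\begin{thm}[Wavefront Cycle]\label{thm:B}
Assume that $\pi$ has a generic $L$-parameter. For every nilpotent orbit $\CO$ of good parity,
\[
N(\pi,\CO)=\begin{cases}
c_\CO(\pi),&\text{if $\CO$ is maximal in }\wf(\pi),\\
\infty,&\text{if $\CO\in\wf(\pi)$ is not maximal},\\
0,&\text{if }\CO\notin\wf(\pi).
\end{cases}
\]
\end{thm}

For example, take a discrete series of $\Sp_{10}(\BR)$ with infinitesimal character $a_1>\cdots>a_5>0$ whose word begins with ${+}{+}{-}{+}{+}$. Then $\CO(\pi)$ has partition $[6,2,2]$, and counting chains gives the coefficient $\frac12(a_1-a_2)(a_4-a_5)(a_1+a_2-a_4-a_5)$.

The first case of Theorem \ref{thm:B} is deduced from a result that needs no genericity. A cohomologically induced module $A_\Fq(\lambda)$ in the weakly fair range is described by a {\it block datum}, which is an Arthur parameter with a signature attached to each summand. In Definition \ref{def:fd} we extend the first descents of \cite{JLZ} to block data.

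\begin{thm}[Non-generic Parameters]\label{thm:C}
Let $A_\Fq(\lambda)$ be a weakly fair module of $\RU(p,q)$, $\RO(p,q)$ or $\Sp_{2n}(\BR)$, with block datum $\bb$. All chains of first descents of $\bb$ produce the same signed Young diagram. The associated cycle of $A_\Fq(\lambda)$ is the orbit with this diagram, multiplied by the number of chains that produce its rows in any fixed order of decreasing length.
\end{thm}

This covers all irreducible unitary representations with non-zero $(\mathfrak g,K)$-cohomology (\cite{VZ84}), and all Arthur packets of good parity of unitary groups (\cite{MR19}). We do not treat arbitrary irreducible representations. In particular, Arthur packets of orthogonal and symplectic groups with a general unipotent part are not covered.

Let us comment on related work. The orbit in Theorem \ref{thm:C} was computed by a different algorithm by P. Trapa (\cite{Tr05}), and the proof of \eqref{eq:max} uses that algorithm. For discrete series, L. Barchini and R. Zierau (\cite{BZ08,BZ11}; see also \cite{GZ11}) gave an algorithm for the multiplicity, based on the geometry of Springer fibres and repeated branching for classical groups. The idea of repeated branching is theirs. What we add is that the branching coincides with the descent of parameters, and that it gives a formula without signs for all generic parameters and all weakly fair $A_\Fq(\lambda)$. For arbitrary representations, J. Adams and D. Vogan (\cite{AV21}) have an algorithm based on Kazhdan--Lusztig theory. We use their results on equivariant $K$-theory, and the row removal of H. Kraft and C. Procesi (\cite{KP82}). Formula \eqref{eq:kappa} is in the spirit of Greene's theorem (\cite{Gr74}).

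The paper is arranged as follows. Section \ref{sec:words} translates descents into words, and Section \ref{sec:structure} proves Theorem \ref{thm:A}. Section \ref{sec:K} sets up row removal in equivariant $K$-theory. Section \ref{sec:arthur} defines first descents of block data and reduces Theorem \ref{thm:C} to Proposition \ref{prop:key}, which is proved in Section \ref{sec:branch}. Section \ref{sec:cycle} completes the proof of Theorem \ref{thm:B}.

\section{Arithmetic Data and Signed Words}\label{sec:words}

\subsection{Words and signed Young diagrams}
For a word $w$, let $|w|$ be its length, $\Sigma w$ the sum of its letters, and $\#_\eps w$ the number of letters $\eps$. A {\it run} is a maximal string of consecutive equal letters, and a {\it row} is a non-empty alternating word. Keeping one letter from each run of $w$ gives the {\it pattern} $\pat(w)$. Deleting one letter from each run gives a word $w^\flat$.

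A signed Young diagram is a multiset of rows, and we use $\Sigma$ and $\#_\eps$ for diagrams as well. We read the rows of \cite[Section 9]{JLZ} from right to left, so that the row attached to a pair $(\ell,q^h)$ has length $\ell$ and begins with $[\disc(q^h)]$. For orbits of good parity, \cite[Theorem 5]{D82} states that
\begin{equation}\label{eq:order}
\CO_Y\subset\overline{\CO_{Y_0}}\quad\Longleftrightarrow\quad n_j^\eps(Y)\ge n_j^\eps(Y_0)\ \text{ for all }j,\eps .
\end{equation}
This order is unchanged when all rows are reversed. Every diagram satisfies
\begin{equation}\label{eq:mono}
n_{j-1}^\eps(Y)\le n_j^\eps(Y),\qquad \eps\,\Sigma Y+n_{j-1}^{-\eps}(Y)\le n_j^\eps(Y).
\end{equation}
The second inequality holds because each $\eps$ beyond column $j$ is preceded by a $-\eps$ beyond column $j-1$.

\subsection{The word of an enhanced $L$-parameter}
Let $(V,q)$ be the space defining $G$, of dimension $\Fn$. We normalize the local Langlands correspondence by $a=1$, as in \cite[Section 9]{JLZ}. Following \cite[Section 6.3]{JLZ}, but repeating summands according to their multiplicities, write
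\[
\varphi=\rho_{2a_1}\oplus\cdots\oplus\rho_{2a_r}\oplus\varphi_{\rm quad}\oplus\xi\oplus{}^c\xi^\vee,\qquad a_1\ge\cdots\ge a_r .
\]
The {\it labels} $a_i$ lie in a set $\Lambda$ equal to $\BZ$ or $\frac12+\BZ$, and they are non-negative unless $G$ is unitary. The distinct labels index a basis of $\CS_\varphi$. Put $d=\disc(q)$ if $G$ is odd orthogonal, and $d=1$ otherwise. With $w_i=(-1)^{i-1}d\,\chi(a_i)$, the {\it word} of $(\varphi,\chi)$ is
\[
w=\begin{cases}
(w_1,\dots,w_r),&G\text{ unitary},\\
(w_1,\dots,w_r,-w_r,\dots,-w_1),&G\text{ symplectic or metaplectic},\\
(w_1,\dots,w_r,w_r,\dots,w_1),&G\text{ even orthogonal},\\
(w_1,\dots,w_r,(-1)^rd,w_r,\dots,w_1),&G\text{ odd orthogonal}.
\end{cases}
\]
In the last three cases we call the symmetry of $w$ the {\it mirror symmetry}. The mirror image of $w_i$ has label $-a_i$, and the central letter has label $0$. Note that $\Fn-|w|$ is even and non-negative.

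We say that $(\phi,\chi')$ is a descent {\it along} a row $R$ if it contributes $R$ in \cite[Definition 5.4]{JLZ}.

\begin{lem}\label{lem:merge}
Let $R$ be a row of good parity, with length $\ell$ and first letter $z$. Let $(\phi,\chi')$ be a generic enhanced parameter of type opposite to $\varphi$, for a space of dimension $\Fn-\ell$, and let $w'$ be its word. Merge $w$ and $-w'$ by decreasing labels, with any central letter in the middle. Then $(\phi,\chi')$ is a descent of $(\varphi,\chi)$ along $R$ if and only if the merged word has the form $z,-z,z,\dots$ (possibly empty).
\end{lem}

\begin{proof}
Let $b_1\ge\cdots\ge b_{r'}$ be the labels of $\phi$, which lie in $\Lambda+\frac12$, and let $d'$ be the analogue of $d$. By \cite[Definitions 5.1, 5.4 and Section 6.2]{JLZ}, the conditions for a descent along $R$ are
\[
d\,\chi(a_i)=z(-1)^{\#\{j:\,b_j>a_i\}},\qquad d'\chi'(b_j)=-z(-1)^{\#\{i:\,a_i>b_j\}},
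\]
together with $d=z(-1)^{r'}$ if $G$ is odd orthogonal, and $d'=-z(-1)^r$ if $G$ is even orthogonal. For unitary groups this is \cite[Lemma 9.8]{JLZ}. For orthogonal groups the extra condition is the relation between discriminants, and it turns the products over smaller labels in \cite[Section 6.2]{JLZ} into products over larger labels. The compatibility of the two forms is then automatic, since the distinguished characters determine a relevant pair of pure inner forms.

The letter $w_i$ has position $i+\#\{j:b_j>a_i\}$ in the merged word, and similarly for $-w'_j$. So the conditions say that these letters, and the central letter, agree with $z,-z,z,\dots$. The remaining letters agree by mirror symmetry.
\end{proof}

The merged word has length congruent to $\ell$ modulo $2$, so $\Sigma w=\Sigma R+\Sigma w'$. Following any chain of descents, we see that the diagram $Y$ of every nilpotent orbit of $G$ satisfies $\Sigma Y=\Sigma w$. In particular $\#_\eps w\le\#_\eps Y$.

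\begin{defn}[Descent Chains]\label{def:N}
Let $\CO$ have good parity, and list its rows $R_1,\dots,R_k$ in some order of decreasing length. A {\it chain of shape $\CO$} is a sequence $(\varphi_i,\chi_i)$, $0\le i\le k$, starting at $(\varphi,\chi)$, in which $(\varphi_i,\chi_i)$ is a descent of $(\varphi_{i-1},\chi_{i-1})$ along $R_i$. Let $N(\pi,\CO)$ be the number of such chains. Parameters of $\SO_{2m}$ are counted up to conjugation by $\SO_{2m}(\BC)$. Thus, for $m\ge1$, a discrete orthogonal representation not containing $\rho_0$ gives two parameters.
\end{defn}

By definition, $\CO\in\wf_\ari(\pi)$ if and only if there is a chain for some ordering of the rows. Our proofs apply to every ordering.

\section{Structure of $\wf_\ari(\pi)$}\label{sec:structure}

\subsection{Three lemmas on words}
The sum in \eqref{eq:kappa} is $\eps$ times the sum of the letters in a union of intervals. Hence
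\begin{equation}\label{eq:triv}
\kappa_j^\eps(w)\le\#_\eps w,\quad\text{with equality if $w$ has at most $j$ runs.}
\end{equation}
If a row $R$ begins with $z$ and $j\le|R|$, then $n_j^\eps(R)=\#\{k\le j:\eps_k=z\}$.

\begin{lem}\label{lem:upper}
Suppose that some merge of two words $w$ and $-w'$ has the form $z,-z,\dots$, and let $R$ be a row beginning with $z$. Then $\kappa_j^\eps(w)\le\kappa_j^\eps(w')+n_j^\eps(R)$ for $j\le|R|$.
\end{lem}

\begin{proof}
Let $i'$ be the number of letters of $-w'$ before the $i$-th letter of $w$, with $0'=0$. Then $h_w(i)-h_{w'}(i')$ is a partial sum of the merged word, so it is $0$ or $z$. Substitute this in \eqref{eq:kappa}.
\end{proof}

The next lemma constructs a descent along any row allowed by the inequalities.

\begin{lem}\label{lem:lower}
Let $w$ be the word of $(\varphi,\chi)$, and let $Y$ satisfy Theorem \ref{thm:A}(2). Let $R$ be a longest row of $Y$, with length $\ell$, first letter $z$ and last letter $z^*$. Put
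\[
Y'=Y-R,\qquad \hat w=(-z,w,-z^*),\qquad w'=\hat w^\flat .
\]
Then $\kappa_j^\eps(w')\le n_j^\eps(Y')$ for all $j,\eps$, and $w'$ is the word of a descent of $(\varphi,\chi)$ along $R$.
\end{lem}

\begin{proof}
Insert $-s$ between any two adjacent equal letters $s$ of $\hat w$, and delete the two end letters. The result is a merge $M$ of $w$ and $-w'$. It has the form $z,-z,\dots$, its length is congruent to $\ell$ modulo $2$, and no two letters of $-w'$ are adjacent in it. In particular $\Sigma w'=\Sigma w-\Sigma R=\Sigma Y'$.

We prove the inequalities for $j\le\ell$ by induction on $j$, the case $j=0$ being trivial. Let $i_1\le\cdots\le i_j$ attain $\kappa_j^\eps(w')$. If $i_1=0$, or two terms coincide, or $i_j=|w'|$, then $\kappa_j^\eps(w')$ is at most
\[
\kappa_{j-1}^\eps(w'),\qquad\kappa_{j-2}^\eps(w'),\qquad\text{or}\qquad\eps\,\Sigma w'+\kappa_{j-1}^{-\eps}(w')
\]
respectively, and \eqref{eq:mono} finishes the step. Otherwise each $i_k$ may be lowered by one, so maximality gives $w'_{i_k}=\eps_k$. Since $i_k<|w'|$, the corresponding letter $-\eps_k$ of $M$ is followed by a letter $\eps_k$ of $w$, say the $p_k$-th. Summing $M$ up to that letter gives $h_w(p_k)-h_{w'}(i_k)=(z+\eps_k)/2$. Therefore
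\[
\kappa_j^\eps(w')+n_j^\eps(R)=\sum_k\eps_kh_w(p_k)\le\kappa_j^\eps(w)\le n_j^\eps(Y),
\]
as required.

Next we show that $|w'|\le\Fn-\ell$. If $\hat w$ has $L$ runs, then $|w'|=|w|+2-L$ and $L\equiv\ell\pmod 2$. The claim is clear if $L\ge\ell+2$. If $L\le\ell$, then $w'$ has at most $\ell$ runs, and \eqref{eq:triv} gives $\#_\eps w'=\kappa_\ell^\eps(w')\le\#_\eps Y'$ for both signs. This proves the claim. As $\Sigma w'=\Sigma Y'$, we get $\#_\eps w'\le\#_\eps Y'$ in all cases, and hence the inequalities for $j>\ell$.

It remains to assign labels. Adjacent equal letters of $w$ have distinct labels, except possibly the middle pair for an even orthogonal group, which produces the central letter of $w'$. So the non-central letters of $w'$ can be given labels in $\Lambda+\frac12$ that respect mirror symmetry and realize the merge $M$. These labels and letters define the summands $\rho_{2b_j}$ of $\phi$ and the character $\chi'$. We add $\xi'\oplus{}^c\xi'^\vee$, where $\xi'$ is a sum of $(\Fn-\ell-|w'|)/2$ unitary characters that are not (conjugate) self-dual. If the smaller group is symplectic, we also add the quadratic character that makes the determinant trivial. The parameter $\phi$ is tempered, hence generic, and Lemma \ref{lem:merge} applies.
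\end{proof}

Let $Y(w)$ be the diagram with rows $\pat(w),\pat(w^\flat),\pat(w^{\flat\flat}),\dots$.

\begin{lem}\label{lem:greene}
For every word $w$ one has $n_j^\eps(Y(w))=\kappa_j^\eps(w)$.
\end{lem}

\begin{proof}
Write $\pat(w)=z_1\cdots z_L$ and $z_0=-z_1$. By induction it suffices to prove
\[
\kappa_j^\eps(w)=\kappa_j^\eps(w^\flat)+n_j^\eps(\pat(w)).
\]
For $j\ge L$ this follows from \eqref{eq:triv}. Let $j<L$. The inequality $\le$ follows from Lemma \ref{lem:upper}. For the converse, let $x_k$ be the position where the $k$-th run of $w$ ends, with $x_0=0$, and put $y_k=x_k-k$. Then
\[
z_kh_w(x_k)=z_kh_{w^\flat}(y_k)+(1+z_1z_k)/2 .
\]
So it is enough to attain $\kappa_j^\eps(w^\flat)$ at a sequence $y_{k_1},\dots,y_{k_j}$ with $k_1<\cdots<k_j$ and $z_{k_m}=\eps_m$.

Take any maximizing sequence, and call $\eps_m$ the sign of its $m$-th term. Distribute its terms, in order, among the intervals $[y_{k-1},y_k]$, on which $h_{w^\flat}$ has slope $z_k$. If two consecutive terms in the $k$-th interval have signs $z_k,-z_k$, delete them; their contribution is at most $0$. When no such pair is left, move each term of the $k$-th interval to $y_k$ if its sign is $z_k$, and to $y_{k-1}$ otherwise. The sum has not decreased, and the sequence has the required form, except that its length $j'\equiv j\pmod2$ may be less than $j$.

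If $j'<j$, at least three of the indices $0,\dots,L$ are unused, and the gaps between used indices have even size. So two consecutive unused indices $k,k+1$ can be inserted, keeping the signs alternating and the last sign equal to $\eps$. This adds $y_{k+1}-y_k\ge0$ to the sum. Repeating this, we reach length $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Lemma \ref{lem:lower} gives (2)$\Rightarrow$(1) by induction on the number of rows. Conversely, suppose that a chain of shape $Y$ begins with a descent along $R$ with word $w'$. By induction $\kappa_j^\eps(w')\le n_j^\eps(Y-R)$. Then (2) follows from Lemma \ref{lem:upper} for $j\le|R|$. For $j>|R|$ it follows from \eqref{eq:triv}, since $R$ is a longest row.

If $w$ is empty, then (2) always holds. So does (3), because $G$ is quasisplit and regular elements are dense in the nilradical of a Borel subalgebra. Assume that $w$ is not empty. Replace its first letter by $w_1,-w_1,\dots,w_1$ to obtain a word $w^\sharp$ of length $\Fn$. The diagram $Y(w^\sharp)$ is $Y(w)$ with its first row lengthened. By \cite[Propositions 7.3, 7.5]{JLZ} it is the diagram of $\CO(\pi)$, or of the unique regular orbit if $G$ is odd orthogonal and $\CS_\varphi$ is trivial.

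An alternating merge of $w$ and $-w'$ remains alternating when $w$ is replaced by $w^\sharp$. So the argument of the first paragraph shows that (1) implies $n_j^\eps(Y)\ge\kappa_j^\eps(w^\sharp)$. This is (3), by Lemma \ref{lem:greene} and \eqref{eq:order}. Finally, (3) gives
\[
n_j^\eps(Y)\ge n_j^\eps(Y(w^\sharp))\ge n_j^\eps(Y(w))=\kappa_j^\eps(w),
\]
which is (2). \qed

\subsection{Finiteness of the number of chains}

\begin{prop}\label{prop:finite}
Let $\CO\in\wf_\ari(\pi)$. If $\CO$ is not maximal, then $N(\pi,\CO)=\infty$. If $\CO$ is maximal and $w$ is empty, then $N(\pi,\CO)=1$. If $\CO$ is maximal and $w$ is not empty, then the chains of shape $\CO$ are the sequences of first descents.
\end{prop}

\begin{proof}
Use the notation of Lemma \ref{lem:lower}. Every descent along $R$ with word $w'$ extends to a chain, by Theorem \ref{thm:A}. There are infinitely many such descents if $|w'|<\Fn-\ell$, since $\xi'$ can vary. There are also infinitely many if a non-central letter of $w'$ lies at an end of $M$, since its label is unbounded.

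Suppose that neither case occurs. If $w$ is empty, then $Y$ is regular. Otherwise $w'=w^\flat$, and $R$ is the first row of $Y(w^\sharp)$. If $Y$ is not maximal, then $Y'\ne Y(w^\flat)$, and the first assertion follows by induction.

The second assertion is immediate from Lemma \ref{lem:merge}. For the third, Lemma \ref{lem:merge} shows that any descent has a letter between any two adjacent equal letters of $w$. A descent to a space of dimension $|w^\flat|$ therefore has word $w^\flat$, and it is a first descent as listed in \cite[Proposition 7.3]{JLZ}. Now use induction.
\end{proof}

\section{Equivariant $K$-theory and Row Removal}\label{sec:K}

\subsection{Classes on the nilpotent cone}
In Sections \ref{sec:K}--\ref{sec:branch}, $V=V^+\oplus V^-$ denotes the complex standard representation, graded by a Cartan involution. The two summands are orthogonal to each other for orthogonal groups, and they are dual Lagrangians for symplectic and metaplectic groups. Thus $K$ is $\GL(V^+)\times\GL(V^-)$, $\mathrm S(\RO(V^+)\times\RO(V^-))$ or $\GL(V^+)$, and $\Fp$ consists of the elements of the complex Lie algebra that interchange $V^+$ and $V^-$.

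A nilpotent $X\in\Fp$ has a signed Young diagram. Its rows list the signs along Jordan chains, starting from the vector killed by $X$. In these three sections $\CO_Y$ is the set of elements with diagram $Y$. It is a $K$-orbit, or an orbit of $\RO(V^+)\times\RO(V^-)$ in the orthogonal case, where all our classes will be invariant under this larger group.

Let $\CN\subset\Fp$ be the nilpotent cone. For a closed $K$-stable subset $\mathcal V\subset\CN$, let $\bK(\mathcal V)$ be the Grothendieck group of equivariant coherent sheaves supported on $\mathcal V$. We use two results of \cite{AV21}.
\begin{itemize}
\item[(K1)] A class in $\bK(\CN)$ is determined by the formal $K$-character of its global sections.
\item[(K2)] The map $\bK(\mathcal V)\to\bK(\CN)$ is injective.
\end{itemize}
By (K2), a class supported on $\overline{\CO_Y}$ has a well-defined {\it multiplicity}, namely its generic length along $\CO_Y$. If this is non-zero, the class determines $Y$. For $\gr\pi$ it is the multiplicity in the associated cycle. We allow twists by characters of finite covers of $K$; they change neither supports nor multiplicities.

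A {\it type} is a sequence $\bM=(M_1,\dots,M_\ell)$ of multisets of signs, called {\it steps}, which together give the signature of $V$. Steps may be empty. We require mirror symmetry unless $G$ is unitary. Let $Z_\bM$ be the smooth variety of pairs $(U_\bullet,X)$ such that
\begin{itemize}
\item $0=U_0\subset\cdots\subset U_\ell=V$ is a graded flag, $U_k/U_{k-1}$ has signs $M_k$, and $U_k^\perp=U_{\ell-k}$ if $G$ is not unitary;
\item $X\in\Fp$ and $XU_k\subset U_{k-1}$ for all $k$.
\end{itemize}
If the flag contains a Lagrangian of an orthogonal space, both families are allowed. The projection $\mu:Z_\bM\to\Fp$ is proper, and its image is the closure of a single $\CO_Y$.

Choose a graded basis adapted to one flag, and let $x_i^{-1}$ be the weight of its $i$-th vector. Let $\Fq=\mathfrak l+\Fu$ be the parabolic subalgebra opposite to the stabilizer of the flag, and let $L$ be the corresponding Levi subgroup of $K$. Put $\delta=\rho(\Fu\cap\Fp)-\rho(\Fu\cap\Fk)$. For a virtual representation $E$ of a cover of $L$, such that $E\otimes e^\delta$ descends to $L$ up to a twist as above, define
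\[
I_\bM(E)=R\mu_*\big(\text{the virtual bundle attached to }E\otimes e^\delta\big).
\]
Its $K$-character is the Euler characteristic of $E\otimes e^\delta\otimes S(\Fu\cap\Fp)$ on the variety of flags.

\subsection{Row removal}
Put $\CN_\ell=\{X\in\Fp:X^\ell=0\}$. Let $R$ be a row of length $\ell$ if $\ell$ has good parity, and the pair of both rows of length $\ell$ otherwise. Write $V=V_R\oplus V'$, orthogonally if there is a form, and let $e\in\Fp$ act on $V_R$ with diagram $R$ and on $V'$ by zero. Primes refer to $V'$.

\begin{prop}\label{prop:row}
There is an additive map $D_R:\bK(\CN_\ell)\to\bK(\CN'_\ell)$ with the following properties.
\begin{enumerate}
\item Let $\gamma$ be supported on $\overline{\CO_Y}\subset\CN_\ell$. If $Y$ does not contain $R$, then $D_R\gamma=0$. Otherwise $D_R\gamma$ is supported on $\overline{\CO_{Y-R}}$ and has the same multiplicity as $\gamma$.
\item Let $\bM$ have $\ell$ steps, and suppose that $M_k$ contains the $k$-th column of $R$ for each $k$. Let $\bM'$ be obtained by removing these letters. Then $D_RI_\bM(E)=I_{\bM'}(E|_{L'})$ up to a twist.
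\end{enumerate}
\end{prop}

\begin{proof}
Complete $e$ to an $\mathfrak{sl}_2$-triple with $f\in\Fp$, and let $S=e+\Fp^f$ be the Slodowy slice. The action map $K\times S\to\Fp$ is smooth. Hence restriction of equivariant sheaves to $S$ is exact, preserves generic lengths, and commutes with equivariant proper direct images. Moreover, $\CO_Y\cap S$ is dense in $\overline{\CO_Y}\cap S$.

We claim that $S\cap\CN_\ell=e+\CN'_\ell$ as sets. Write $X\in S\cap\CN_\ell$ as $e+X_{11}+X_{12}+X_{21}+X'$ according to $V=V_R\oplus V'$. The map $X_{11}$ does not raise $\mathfrak{sl}_2$-weights, and $X_{21}:V_R\to V'$ kills $fV_R$. For $v\in V_R\cap\ker f$ we therefore have $X^jv\in fV_R$ for $j\le\ell-2$, and $X^{\ell-1}v\in e^{\ell-1}v+fV_R$. The $V'$-component of $X^\ell v$ is thus $X_{21}e^{\ell-1}v$, which forces $X_{21}=0$. Transposing gives $X_{12}=0$. Now $(e+X_{11})^\ell=0$, so $e+X_{11}$ lies in the closure of the $\GL(V_R)$-orbit of $e$. This closure meets the slice only at $e$, which proves the claim. We define $D_R$ as restriction to $S$, and (1) follows.

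For (2), the scheme $Z_\bM\times_\Fp S$ is smooth, so it is determined by its points. For a point $(U_\bullet,X)$ we have $X=e+X'$ and $X^{\ell-k}V\subset U_k\subset\ker X^k$. On $V_R$ the image of $e^{\ell-k}$ equals the kernel of $e^k$. Hence $U_k=\ker(e^k|_{V_R})\oplus U'_k$, and $Z_\bM\times_\Fp S=Z_{\bM'}$.

It remains to compare $\delta$ and $\delta'$. Consider a letter $\eps$ in step $k$, lying before the middle if $G$ is not unitary. The coefficient of its variable in $2\delta$ is
\[
-\eps\Big(\sum_{j>k}\Sigma M_j-\sum_{j<k}\Sigma M_j\Big),
\]
plus $1$ if $G$ is not unitary. If $R=z_1\cdots z_\ell$ is a single row, its coefficient in $2\delta-2\delta'$ is therefore $\eps(z_1-z_\ell)/2$. This vanishes for orthogonal groups, and in the other cases it defines a character of $K'$. If $R$ is a pair of rows, then $\delta=\delta'$ on $L'$.
\end{proof}

\section{First Descents: Non-generic Case}\label{sec:arthur}

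\subsection{Block data}
Let $\Lambda=\BZ$ for symplectic and even orthogonal groups, and $\Lambda=\frac12+\BZ$ for metaplectic and odd orthogonal groups. For unitary groups allow either. A {\it block} is a non-empty multiset of signs. It is {\it mixed} if it contains both signs, and {\it pure} otherwise.

\begin{defn}[Block Datum]
A block datum $\bb$ consists of blocks $B_1,\dots,B_r$ with {\it centres} $t_1\ge\cdots\ge t_r$, such that $t_i+(|B_i|-1)/2\in\Lambda$. If $G$ is not unitary, we require $t_r\ge0$, and there is also a {\it core} $C$, which is
\begin{itemize}
\item a multiset of signs, possibly empty, for orthogonal groups;
\item the trivial representation $\one_m$ of $\Sp_{2m}(\BR)$, $m\ge0$, for symplectic groups;
\item a full oscillator representation $\omega_m^s$ of $\Mp_{2m}(\BR)$, $m\ge0$, $s=\pm1$, for metaplectic groups.
\end{itemize}
\end{defn}

The block $B_i$ corresponds to the summand $\rho_{2t_i}\boxtimes S_{|B_i|}$ of an Arthur parameter. The {\it full sequence} of $\bb$ is $B_1,\dots,B_r$, followed in the non-unitary cases by the core and the mirror images of $B_r,\dots,B_1$. Here $\one_m$ counts as one block with $m$ letters of each sign, and $\omega_m^s$ counts as a block of $m$ letters $s$ followed by its mirror image. Empty blocks are omitted.

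If the core is not $\omega_m^s$, regard the full sequence as a type and put $[\bb]=I(\bigotimes_i\det^{t_i})$, with the core acting trivially. By the vanishing theorem in the weakly fair range and the generalized Blattner formula (\cite{KV95}), together with (K1),
\begin{equation}\label{eq:blattner}
[\bb]=[\gr A_\Fq(\lambda)],\qquad\lambda+\rho(\Fu)=(t_1,\dots,t_r).
\end{equation}
For $\RO(p,q)$ the Levi subgroup here is $\prod_i\RU(p_i,q_i)\times\RO(p_0,q_0)$. Up to twists, \eqref{eq:blattner} gives the classes of all the modules in Theorem \ref{thm:C}.

For the core $\omega_m^s$ we use the flags belonging to $\one_m$. We allow $X$ to act on the middle subquotient through the associated variety of $\omega_m^s$, and we tensor with $\gr\omega_m^s$ before taking the direct image. By convention, this variety consists of the symmetric maps of rank at most one from the part of sign $-s$ to the part of sign $s$. In the variables of the letters $s$, the character of $\omega_m^s$ is $\prod_i(x_i^{-1/2}-x_i^{1/2})^{-1}$.

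In all cases the image of $\mu$ is the closure of one orbit, whose diagram $Y(\bb)$ does not depend on the centres. Let $m(\bb)$ be the multiplicity of $[\bb]$ along this orbit.

\subsection{First descents}
A {\it path} is a row obtained by choosing, in order, at most one letter from each block of the full sequence. Let $R=z_1\cdots z_\ell$ be a path of maximal length. Among all ways of choosing $R$, let $u_k$ and $v_k$ be the first and the last block that can supply its $k$-th letter. Both sequences are strictly increasing.

\begin{lem}\label{lem:steps}
One has $v_k\le u_{k+1}$, and the intervals $[u_k,v_k]$ cover the full sequence. A pure block in $[u_k,v_k]$ has sign $z_k$. A mixed block satisfies exactly one of the following: it is $u_k=v_k$ for some $k$, or it is $v_k=u_{k+1}$ for some $k$.
\end{lem}

\begin{proof}
If $u_{k+1}<v_k$, then $z_1\cdots z_{k+1}z_k\cdots z_\ell$ is a longer path. A block before $u_1$, after $v_\ell$, or strictly between $v_k$ and $u_{k+1}$ could contain neither sign, so there is none. Suppose that a block $i\in[u_k,v_k]$ contains $-z_k$. If $i>u_k$, then $k<\ell$ and $u_{k+1}\le i$, so $i=v_k=u_{k+1}$. If $i<v_k$, then in the same way $i=u_k=v_{k-1}$. The remaining case is $i=u_k=v_k$. In each case the block also contains $z_k$. The alternatives exclude each other because $u_k$ and $v_k$ increase strictly.
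\end{proof}

We call a mixed block {\it isolated} in the first case and {\it split} in the second. Let $M_k$ be the whole block if $u_k=v_k$ is isolated. Otherwise let $M_k$ consist of the letters $z_k$ in the blocks $[u_k,v_k]$. These steps partition the letters, and a split block is shared between two consecutive steps. The flag of $\bb$ determines a flag of type $\bM$, so $[\bb]$ is supported on $\CN_\ell$.

A path, or a Jordan chain in $Y(\bb)$, of length $\ell$ takes its $k$-th sign from $M_k$. Consequently, if $-R$ is a path or a row of $Y(\bb)$, then all blocks are isolated; and if all blocks are isolated, then $-R$ is a path.

If $\ell$ has bad parity, the mirror image of $R$ is $-R$, so all blocks are isolated. If $\ell$ has good parity and $G$ is not unitary, then $R$ and $\bM$ are mirror symmetric. In that case an orthogonal core lies in the middle step, and a symplectic or metaplectic core is shared between the two middle steps.

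\begin{defn}[First Descents]\label{def:fd}
If $\ell$ has bad parity, the only first descent of $\bb$ removes one letter of each sign from every block of the full sequence and keeps the centres. It contributes both rows of length $\ell$, and $R$ will then denote this pair.

Assume that $\ell$ has good parity. Call the core {\it marked} if it is a non-empty orthogonal core, or $\omega_m^s$ with $m>0$. A first descent along $R$ is given by the following choices.
\begin{enumerate}
\item Choose a letter $s_i\in B_i$ for each $i$. For a marked core choose a letter $s_{r+1}$ of it, equal to $s$ for $\omega_m^s$. The chosen letters, extended by mirror symmetry if $G$ is not unitary, must form a word with pattern $R$.
\item Let $a_i$ be the least element of $\Lambda$ with $a_i\ge t_i$. For a marked core $\omega_m^s$ choose $a_{r+1}\in\{\frac12,-\frac12\}$. For an orthogonal core put $a_{r+1}=-\frac12$ if $|C|=1$, and $a_{r+1}=0$ if $|C|\ge2$.
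\item Whenever $s_i=s_{i+1}$, choose $b_i\in\Lambda+\frac12$ with $a_{i+1}<b_i<a_i$.
\end{enumerate}
To form the new datum $\bb'$, remove $s_i$ from $B_i$, keeping its centre. For each $b_i$, insert after $B_i$ the block $\{s_i\}$ with centre $b_i$. Discard empty blocks, and change the core as follows.
\begin{itemize}
\item $\one_m$ becomes $\omega_m^{s_r}$, and $\omega_m^s$ becomes $\one_{\max(m-1,0)}$.
\item A non-empty orthogonal core loses the letter $s_{r+1}$. If then $b_r=0$, the new block with centre $0$ is replaced by the core $\{s_r,s_r\}$.
\item An empty orthogonal core becomes $\{s_r\}$, and the descent is counted twice.
\end{itemize}
\end{defn}

Since $a_i-\frac12\le t_i\le a_i$, the new centres are decreasing, so $\bb'$ is a block datum. On the blocks, a descent of good parity replaces $\rho\boxtimes S_d$ by $\rho\boxtimes S_{d-1}$ and adds a tempered parameter. This is the shape of a relevant pair in \cite{GGP20}.

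A letter in the $k$-th run of the word in (1) can serve as the $k$-th letter of $R$, so it lies in $M_k$. Thus (1) amounts to {\it assigning each split block $B_i$ to one of its two steps, so that every step receives a block}. Here mirror blocks are assigned symmetrically, the other blocks are assigned to their own steps, and $\one_m$ is not assigned. One such choice is to assign every split $B_i$ to its later step. Indeed, step $k$ then receives the block $u_k$, for all $k$ if $G$ is unitary and for $k\le(\ell+1)/2$ otherwise.

\begin{lem}\label{lem:flip}
The diagram $Y(\bb')$ is the same for all first descents $\bb'$ along $R$.
\end{lem}

\begin{proof}
It depends only on the choice (1). Let $B_i$ be the first split block assigned to its earlier step $k$. By the minimality of $i$ we have $s_{i-1}=z_k$. Since step $k+1$ receives a block, we have $s_{i+1}=z_{k+1}$. So we may reassign $B_i$ to step $k+1$. In $\bb'$ this replaces the adjacent blocks
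\[
\{z_k\},\ B_i-z_k\qquad\text{by}\qquad B_i-z_{k+1},\ \{z_{k+1}\}.
\]
Consider the subquotient of $V'$ belonging to these two blocks. For either arrangement, a compatible intermediate subspace exists exactly when $X$ acts on it by a map of rank at most one from the part of sign $z_{k+1}$ to the part of sign $z_k$. Hence the image of $\mu$ is unchanged. Repeating this, we reach the choice in which every split $B_i$ is assigned to its later step.
\end{proof}

The main step is the following identity, which is proved in Section \ref{sec:branch}.

\begin{prop}\label{prop:key}
Up to a twist, $D_R[\bb]=\sum_{\bb'}[\bb']$, where the sum runs over the first descents along $R$, counted as in Definition \ref{def:fd}.
\end{prop}

\subsection{Proof of Theorem \ref{thm:C}}
We prove the following for all block data, including the metaplectic ones, and all longest paths $R$:
\begin{equation}\label{eq:rec}
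Y(\bb)=R\cup Y(\bb'),\qquad m(\bb)=\sum_{\bb'}m(\bb').
\end{equation}
We use induction on $\dim V$. The induction also carries the statements that $m(\bb)\ge0$, and that $m(\bb)>0$ if the centres are far enough from each other and from $0$. For $V=0$ we have $m(\bb)=1$.

Let $Y'$ be the common diagram of Lemma \ref{lem:flip}. The diagrams do not depend on the centres, so for the first equation we may take the centres far apart. Then $\bb$ has a first descent whose centres are also far apart. By induction, $\sum[\bb']$ is supported on $\overline{\CO_{Y'}}$ with positive multiplicity. By Propositions \ref{prop:key} and \ref{prop:row}(1), $Y(\bb)$ contains $R$. Also $m(\bb)>0$ for such centres, by Serre vanishing on a generic fibre of $\mu$. So the same class has non-zero multiplicity as a class on $\overline{\CO_{Y(\bb)-R}}$, and (K2) gives $Y(\bb)-R=Y'$. For arbitrary centres the second equation now follows by comparing multiplicities in Proposition \ref{prop:key}. It gives $m(\bb)\ge0$.

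By \eqref{eq:rec} and the remarks after Lemma \ref{lem:steps}, the longest paths are exactly the longest rows of $Y(\bb)$. Iterating \eqref{eq:rec}, we see that every chain produces $Y(\bb)$. We also see that $m(\bb)$ is the number of chains for any fixed order of the rows by decreasing length.

By \eqref{eq:blattner}, it remains to see that $A_\Fq(\lambda)=0$ if $m(\bb)=0$. By the translation principle (\cite{KV95}), $A_\Fq(\lambda)$ is a direct summand of $A_\Fq(\lambda')\otimes F$, where $F$ is finite-dimensional, $\lambda'$ is very dominant, and $A_\Fq(\lambda')$ is irreducible. If $A_\Fq(\lambda)\ne0$, then $A_\Fq(\lambda')$ is a quotient of $A_\Fq(\lambda)\otimes F^*$. The two modules then have the same associated variety, so $m(\bb)>0$. \qed

\section{Branching and Proof of Proposition \ref{prop:key}}\label{sec:branch}

If $\ell$ has bad parity, the steps are the blocks, and Proposition \ref{prop:key} is a case of Proposition \ref{prop:row}(2). From now on $\ell$ has good parity, and $\bM$ is the type attached to $R$ after Lemma \ref{lem:steps}.

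\subsection{Characters of the steps}
Put $\br x=x^{1/2}-x^{-1/2}$ and
\[
\Delta_A=\prod_{i<j}\br{x_i/x_j},\qquad\Delta_D=\Delta_A\prod_{i<j}\br{x_ix_j},\qquad\Delta_B=\Delta_D\prod_i\br{x_i}.
\]
If $G$ is not unitary, we consider only the steps $k\le(\ell+1)/2$. A pure step gives a factor $\GL_m$ of $L$, or a factor $\SO_{2m+1}$ or $\SO_{2m}$ if it is the middle step. Introduce symbols $\xi_k(a)$, all anticommuting with each other. In the three cases, let $\xi_k(a_1)\cdots\xi_k(a_m)$ stand for the virtual character
\[
\frac{\det(x_i^{a_j})}{\Delta_A},\qquad\frac{\det(x_i^{a_j}-x_i^{-a_j})}{\Delta_B},\qquad\frac{\det(x_i^{a_j}+x_i^{-a_j})}{\Delta_D}.
\]
A monomial arranged by increasing $k$ stands for the product of these characters.

All products over $a$ below are taken in decreasing order, in steps of $1$. For an isolated block with centre $t$, put $\Omega(B)=\det^t$. For any other block, with $p$ letters in step $k$ and $q\ge0$ letters in step $k+1$, put
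\[
\Omega(B)=(-1)^{pq}\Big[\prod_{a=t+(p+q-1)/2}^{t-(p+q-1)/2}\big(\xi_k(a)+\xi_{k+1}(a)\big)\Big]_{p,q},
\]
where the bracket takes the part of degree $p$ in $\xi_k$ and degree $q$ in $\xi_{k+1}$. For the core, write $\xi$ for the symbols of its step, and put
\begin{align*}
\Omega(\one_m)&=(-1)^{m(m+1)/2}\prod_{a=m}^{1}\big(\xi(a)-\xi(-a)\big),\\
\Omega(\omega_m^s)&=(-1)^{m(m-1)/2}\prod_{a=m-1/2}^{1/2}\big(\xi(a)+\xi(-a)\big),\\
\Omega(C)&=\begin{cases}\xi(m-\hf)\cdots\xi(\hf),&C\text{ pure orthogonal},\ |C|=2m+1,\\
\hf\,\xi(m-1)\cdots\xi(0),&C\text{ pure orthogonal},\ |C|=2m>0.\end{cases}
\end{align*}
For an empty or isolated core put $\Omega(C)=1$. Let $\Omega(\bb)=\Omega(B_1)\cdots\Omega(B_r)\Omega(C)$.

The letters of a first descent $\bb'$ fill the steps of $\bM'$, with each new letter in the step of the corresponding $s_i$. We define $\Omega(\bb')$ relative to these steps, and we still treat the remainder of an isolated block as isolated.

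\begin{lem}\label{lem:omega}
$[\bb]=I_\bM(\Omega(\bb))$ and $[\bb']=I_{\bM'}(\Omega(\bb'))$.
\end{lem}

\begin{proof}
By (K1) it suffices to compare characters, and the two cases are alike. When we pass from blocks to steps, $\Fu\cap\Fp$ gains exactly the positive non-compact roots $\beta$ inside the split blocks and inside a symplectic or metaplectic core. Taking the change of $\delta$ into account, each of them is compensated by a factor $e^{-\beta/2}(1-e^\beta)=-\br{e^\beta}$.

The flags of $\bb$ fibre over the flags of $\bM$. By the Borel--Weil--Bott theorem, the direct image is computed as follows. One multiplies by the Weyl denominator of the compact Levi subgroup of $\bb$ and divides by the order of its Weyl group. One then antisymmetrizes over the Weyl group of $L$ and divides by the Weyl denominator of $L$.

Before antisymmetrization, a non-isolated block therefore contributes $(-1)^{pq}\det^t/(p!\,q!)$ times the Weyl denominator of $\GL_{p+q}$. Expanding this Vandermonde determinant gives $\Omega(B)$. The core $\one_m$ contributes
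\[
\frac{(-1)^{m(m+1)/2}}{m!}\det(x_i^a-x_i^{-a})_{a=m,\dots,1},
\]
which gives $\Omega(\one_m)$. Dividing by $\prod_i(-\br{x_i})$ gives $\Omega(\omega_m^s)$. A pure orthogonal core contributes its half-sum of positive roots.

It remains to check the normalization in type $D$. There $\det(x_i^{a_j}+x_i^{-a_j})$ is the sum of a Weyl numerator and its outer conjugate. For an empty core this accounts for the two families of Lagrangians. For a non-empty core the two numerators coincide, which explains the factor $\frac12$.
\end{proof}

\subsection{Restriction}
Put $\eta_k(b)=\xi_k(b+\frac12)-\xi_k(b-\frac12)$. This symbol gives a column of the determinant equal to $\br{x_i}$ times the column $\xi_k(b)$ for the smaller group. The restriction of the Weyl denominator is likewise $\prod_i\br{x_i}$ times the smaller denominator. For $\GL_m$ and $\SO_{2m}$, restriction sets $x_m=1$. Expanding along the last row gives
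\begin{equation}\label{eq:res}
\eta(b_1)\cdots\eta(b_{m-1})\xi(a)\mapsto c\,\xi(b_1)\cdots\xi(b_{m-1}),\qquad\eta(b_1)\cdots\eta(b_m)\mapsto0,
\end{equation}
with $c=1$ for $\GL_m$ and $c=2$ for $\SO_{2m}$. For $\SO_{2m+1}$ the rank does not change, and
\begin{equation}\label{eq:resB}
\eta(b_1)\cdots\eta(b_m)\mapsto\xi(b_1)\cdots\xi(b_m),\qquad\xi(a)=\hf\eta(0)+\sum_{0<b<a}\eta(b)\quad(a>0).
\end{equation}
On an isolated step, $\det^t$ restricts to $\det^t$.

Write $\Omega^\eta$ for $\Omega$ with every $\xi$ replaced by $\eta$. In the product defining $\Omega(B_i)$, subtract from each factor the next one. All factors but the last become $\eta_k(b)+\eta_{k+1}(b)$. The argument of the last factor may then be replaced by any argument occurring in the product, in particular by $a_i$. Hence
\begin{equation}\label{eq:block}
\Omega(B_i)=(-1)^q\,\Omega^\eta(B_i-z_k)\,\xi_k(a_i)+(-1)^p\,\Omega^\eta(B_i-z_{k+1})\,\xi_{k+1}(a_i),
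\end{equation}
where the second term is absent if $q=0$. The same subtraction gives, for non-empty cores that are not isolated,
\begin{equation}\label{eq:core}
\begin{aligned}
\Omega(\one_m)&=(-1)^m\,\Omega^\eta(\omega_m^{s}),&
\Omega(\omega_m^s)&=\Omega^\eta(\one_{m-1})\big(\xi(\hf)+\xi(-\hf)\big),\\
\Omega(C)&=\Omega^\eta(C-s)\quad(|C|\text{ odd}),\qquad&
\Omega(C)&=\hf\,\Omega^\eta(C-s)\,\xi(0)\quad(|C|\text{ even}).
\end{aligned}
\end{equation}
Here $s$ is the sign of the step of the core.

\subsection{Proof of Proposition \ref{prop:key}}
By Lemma \ref{lem:omega} and Proposition \ref{prop:row}(2), it suffices to show that $\Omega(\bb)|_{L'}=\sum_{\bb'}\Omega(\bb')$.

Expand $\Omega(\bb)$ by \eqref{eq:block} and \eqref{eq:core}. A term of the expansion assigns each split $B_i$ to one of its steps, and for an oscillator core it chooses $a_{r+1}=\pm\frac12$. If a step receives no block, the term contains only symbols $\eta$ in that step, and it restricts to zero by \eqref{eq:res}. An odd middle step always receives the core. The remaining terms therefore correspond to the choices (1) and (2) of Definition \ref{def:fd}.

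Fix such a term. If it contains $\xi_k(a_i)$ and $\xi_k(a_{i+1})$, anticommutativity allows us to replace the former by
\[
\xi_k(a_i)-\xi_k(a_{i+1})=\sum_{a_{i+1}<b<a_i}\eta_k(b).
\]
We do this from left to right. It inserts the new blocks of Definition \ref{def:fd}(3) in their correct positions.

In an odd middle step, we expand the last symbol $\xi(a_r)$, if there is one, by \eqref{eq:resB}. If $|C|\ge3$, the summand $\frac12\eta(0)$ is killed by the factor $\eta(0)$ of the core. If $|C|=1$, this summand is $\Omega^\eta$ of the two-letter core, as prescribed for $b_r=0$.

Every other pure step now contains exactly one symbol $\xi_k$. Move it so that it follows all the $\eta_k$ and precedes all the $\eta_{k+1}$. If the last block meeting step $k$ is split and assigned to step $k$, the symbol moves left past $q$ symbols. If that block is split and assigned to step $k+1$, it moves right past $p$ symbols. If that block is the core $\one_m$, it moves right past $m$ symbols. In the remaining cases it does not move. These moves cancel exactly the signs in \eqref{eq:block} and \eqref{eq:core}.

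Now \eqref{eq:res} and \eqref{eq:resB} turn each summand into $\Omega(\bb')$. In an even middle step the factor $c=2$ cancels the factor $\frac12$ in \eqref{eq:core} if the core is not empty. If the core is empty, it gives the double count of Definition \ref{def:fd}. \qed

\section{Wavefront Cycles: Generic Case}\label{sec:cycle}

We prove Theorem \ref{thm:B}. By Theorem \ref{thm:A}, Proposition \ref{prop:finite} and \eqref{eq:max}, it remains to show that $N(\pi,\CO)=c_\CO(\pi)$ for a maximal orbit $\CO$.

Standard modules with generic parameters are irreducible (see \cite{SpV80}, \cite[Section 4]{Ch21} and the references in \cite[Section 6.2]{JLZ}). Thus
\[
\pi=\mathrm{Ind}_P^G(\tau\otimes\pi_0),
\]
where $P$ stabilizes an isotropic subspace of dimension $g=(\Fn-|w|)/2$, $\tau$ is a generic representation of $\GL_g$, and $\pi_0$ is a discrete series or a limit of discrete series. The representation $\pi_0$ has the same labels and the same character $\chi$ as $\pi$. Its chamber is given by the following rule (\cite{MR19,MR20}, \cite[Section 5]{JLLMZ}). The simple root joining $a_i$ and $a_{i+1}$ is compact if and only if $\chi(a_i)\chi(a_{i+1})=-1$. For odd orthogonal groups, the short simple root is compact if and only if $\chi(a_r)=-1$. In both cases the condition says that two adjacent letters of $w$ are equal.

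\subsection{Limits of discrete series}
Assume that $w$ is not empty. Let $\bb$ have the blocks $\{w_1\},\dots,\{w_r\}$ with centres $a_1,\dots,a_r$. Its core is the central letter for odd orthogonal groups, and is empty otherwise. By the rule above and \eqref{eq:blattner}, $[\bb]$ is the class of $\pi_0$, up to taking the contragredient and changing all signs. Neither operation affects multiplicities. For even orthogonal groups, $[\bb]$ is instead the sum of the classes of $\pi_0$ and its outer conjugate. These have the same orbit, because its rows have odd length.

For this datum, Definition \ref{def:fd} gives the first descents of \cite[Proposition 7.3]{JLZ}. In a descent, a two-letter core corresponds to a summand $\rho_0$. An empty orthogonal core in a non-zero space corresponds to a pair of $\SO_{2m}(\BC)$-classes, and it produces the factor $2$ at the next descent. By Proposition \ref{prop:finite} and \eqref{eq:rec}, we get $m(\bb)=N(\pi,\CO)$, or $m(\bb)=2N(\pi,\CO)$ if $G$ is even orthogonal. In every case the associated cycle of $\pi_0$ is a single orbit with multiplicity $N(\pi,\CO)$.

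For linear groups, \cite{SV00} now shows that the wavefront cycle of $\pi_0$ is $N(\pi,\CO)\mu_{\CO_0}$, where $\CO_0$ is a real orbit with the partition of $Y(w)$. The metaplectic case follows from the symplectic one. Indeed, on a fixed chamber the terms of the character expansion are polynomials in $(a_1,\dots,a_r)$, by Rossmann's formula (\cite{R78}). So is $m(\bb)$, which is the Euler characteristic of a line bundle on a generic fibre of $\mu$. These polynomials are the same for the two groups, and the equality holds at all regular integral points.

\subsection{Parabolic induction}
We use Barbasch's formula (\cite{Ba00}). Suppose that the inducing representation has wavefront cycle $c\,\mu_{\CO_M}$. Then the coefficient of the induced cycle at a point $X$ of a maximal orbit is $c$ times the number of conjugates of $P$ whose Lie algebra contains $X$ with Levi component in $\CO_M$.

A regular nilpotent element lies in only one parabolic subalgebra of each type. The representation $\tau$ is induced from characters and discrete series of $\GL_2(\BR)$, so its cycle is the regular orbit with coefficient $1$. For the same reason $c_\CO(\pi)=1$ when $w$ is empty, in agreement with Proposition \ref{prop:finite}.

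Let $w$ be non-empty, let $\ell_0$ be the length of the first row of $Y(w)$, and let $X\in\CO$ act on the space $V$ defining $G$. We must count the isotropic $X$-stable subspaces $W$ of dimension $g$ such that $X$ is regular on $W$ and acts on $W^\perp/W$ by an element of $\CO_0$. Any such $W$ satisfies $X^gV\subset W^\perp$ and $X^{\ell_0}W^\perp\subset W$, so it contains $X^{g+\ell_0}V$. The first row of $X$ has length $\ell_0+2g$, so $X^{g+\ell_0}V$ has dimension $g$. Hence there is at most one $W$, and there is one because $c_\CO(\pi)\ne0$. Therefore
\[
c_\CO(\pi)=c_{\CO_0}(\pi_0)=N(\pi,\CO),
\]
and Theorem \ref{thm:B} is proved. \qed

\end{document}
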